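# Excitation gaps in Hubbard models with resonating-valence-bond ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gap problem is solved for the periodic Hubbard, Anderson and Emery models with infinite on-site repulsion constructed by Brandt, Giesekus and Tasaki. In any dimension, their resonating-valence-bond ground state is non-degenerate and has a size-independent gap if and only if two conditions hold. The Bloch matrix of the cell orbitals must have full rank at every wave vector, and it must satisfy a finite set of counting inequalities. The counting inequalities alone place the one-hole energy within a constant factor of the lowest eigenvalue of the overlap matrix. For the chain of tetrahedra studied numerically by Giesekus, the gap is at least 2/5 without any symmetry restriction, and the dynamical gap and the one-hole energy are at least 1. The proofs use an exact representation by free fermions with classical spin labels.

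## I. Introduction

Few ground states of the Hubbard model are known exactly. Brandt and Giesekus [1] found lattices on which, at $U=\infty$ and two electrons per cell, the ground state is a Gutzwiller-projected Slater determinant. Mielke, Strack and Tasaki [2] enlarged this class. Tasaki recognized the resonating-valence-bond (RVB) structure of the state and gave sufficient conditions for its uniqueness [3].

Much less is known about excitations. Bares and Lee [4] and Yamanaka *et al.* [5] found exponentially decaying correlations in several chains, and the latter authors expected a gap to be a general feature of the class. Giesekus [6] studied a chain of up to eight tetrahedra numerically. His data indicate a gap in the symmetry sector of the ground state, but leave the lower excitations in other sectors undecided. Giesekus and Brandt [7] later bounded the one-hole energy from above. I know of no earlier proof of a size-independent gap for these models.

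Recent gap theorems concern other situations. Grover [8] proves a charge gap at half filling. Petrica [9] uses Gaussian mixtures to prove a gap for parent Hamiltonians of partially projected states, with a bound that vanishes at full projection.

This paper determines which periodic models of the class are gapped, and gives explicit bounds for the chain. No small parameter is needed. The two theorems are collected in Sec. VIII.

## II. The model Hamiltonian

Each point of $\mathbb Z^D$ carries $m$ cells, labeled $i$, and $\nu$ sites, labeled $x$. Each of the $\nu$ types of site is either a $d$-site ($U=\infty$) or a $p$-site ($U=0$). At least one type is a $d$-site. The cell orbitals

$$\Psi^\dagger_{i\sigma}=\sum_x u_{ix}\,c^\dagger_{x\sigma}$$

have complex, spin-independent, translation-invariant amplitudes of finite range. A site belongs to cell $i$ if $u_{ix}\neq0$. Distances are measured in the maximum norm, and $R\ge1$ bounds the diameter of a cell.

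The system is placed on a torus $T=\prod_j\mathbb Z/L_j\mathbb Z$ and has $N=m|T|$ cells. A torus is *large* if all $L_j$ exceed a constant that depends only on the model.

Let $P$ project onto the states with no doubly occupied $d$-site. On its range, put $a^\dagger_{x\sigma}=Pc^\dagger_{x\sigma}$ and $B_{i\sigma}=P\Psi^\dagger_{i\sigma}$. The Hamiltonian is

$$H=\sum_{i,\sigma}\Psi_{i\sigma}P\Psi^\dagger_{i\sigma}=\sum_{i,\sigma}B_{i\sigma}^\dagger B_{i\sigma}\ge0 .\tag{1}$$

It consists of projected hopping terms and on-site energies [3], and it conserves the electron number $N_e$.

Write $u_x=(u_{ix})_i\in\mathbb C^N$, and let $u(q)$ be the $m\times\nu$ Fourier transform of the amplitudes. Let $\delta$ be the lowest eigenvalue of the overlap matrix $O=\sum_xu_xu_x^\dagger$. Then

$$\delta\ \ge\ \delta_\infty:=\min_{q\in[0,2\pi]^D}\ \min\operatorname{spec}\,u(q)u(q)^\dagger ,$$

and $\delta\to\delta_\infty$ as all $L_j\to\infty$.

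For a set $X$ of $d$-site types, let $\rho(X)$ be the maximum over $q$ of the rank of $u(q)$ with the columns $X$ deleted. The *counting condition* is

$$|X|+2\rho(X)>2m\qquad\text{for every nonempty }X .\tag{2}$$

The chain of Ref. [6] has $m=1$ and three types of $d$-site. Each cell contains two backbone sites, shared with its neighbors, and a pair of unshared sites. All four amplitudes equal one, so $u(q)=(1+e^{iq},1,1)$. The Hamiltonian of Ref. [6] is $H+2N_e-8N$.

## III. The ground state

Since $Pc^\dagger P=Pc^\dagger$, the $B_{i\sigma}$ anticommute. They therefore all annihilate

$$\Phi_0=\prod_iB_{i\uparrow}B_{i\downarrow}|0\rangle ,$$

which has $2N$ electrons and $S^z=0$. If $\delta=0$, the orbitals are linearly dependent and $\Phi_0=0$.

Two energies will be studied. The *gap* $\Delta$ is the lowest energy at $N_e=2N$ orthogonal to $\Phi_0$. The *one-hole energy* $\lambda$ is the lowest energy at $N_e=2N-1$.

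**Lemma 1.** *If (2) fails, then on every torus $\Phi_0=0$ or $\Delta=0$.*

*Proof.* Consider the configuration with up spins on a set $Y_\uparrow$ and down spins on a set $Y_\downarrow$, each of $N$ sites and with no common $d$-site. Its amplitude in $\Phi_0$ is

$$\pm\det(u_x)_{x\in Y_\uparrow}\,\det(u_x)_{x\in Y_\downarrow}.$$

Let $X$ violate (2). The $u_x$ of types outside $X$ span at most $\rho(X)|T|$ dimensions. A nonzero amplitude thus requires at least $2(m-\rho(X))|T|\ge|X||T|$ electrons on the sites with types in $X$. Every such site $x$ is always occupied.

It follows that $a^\dagger_{x\sigma}$ and $B_{i\sigma}-u_{ix}a_{x\sigma}^\dagger$ annihilate $\Phi_0$ separately. They also annihilate $S_x^\pm\Phi_0$. If $\Phi_0\ne0$, one of these two states is nonzero, and it has $S^z=\pm1$. ∎

## IV. Spin labels

### A. Representation by free fermions

For each $d$-site choose an orthonormal basis $\zeta_x^+,\zeta_x^-$ of $\mathbb C^2$. Define rotated orbitals by $c^\dagger_{x\sigma}=\sum_{s=\pm}\zeta^s_{x\sigma}c^\dagger_{xs}$. The bases may vary from site to site, and this freedom is essential below.

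Given labels $s=(s_x)$, let $P_s$ project onto the states in which all orbitals $(x,-s_x)$ are empty. Its range is an unconstrained Fock space with one orbital per $d$-site and two per $p$-site. Denote their creation operators by $f_y^\dagger$. Let $e_x$ project onto the states in which the $d$-site $x$ is empty, and put

$$M_s=2^{-\frac12\sum_xe_x}P_s .$$

A configuration of rotated orbitals with $k$ empty $d$-sites is compatible with $2^k$ labelings. Filling a $d$-site lowers $k$ by one. Hence

$$\sum_sM_s^2=1,\qquad M_s\,a^\dagger_{x\sigma}=\sqrt2\,\zeta^{s_x}_{x\sigma}\,f_x^\dagger M_s .\tag{3}$$

Operators on $p$-sites commute with $M_s$.

Assign to the orbital of a $d$-site the vector $v_x=\sqrt2\,u_x\otimes\zeta_x^{s_x}\in\mathbb C^{2N}$. Assign to the two orbitals of a $p$-site the vectors $u_x\otimes(1,0)$ and $u_x\otimes(0,1)$. Then $M_sB_{i\sigma}=B_{i\sigma}(s)M_s$, where $B_{i\sigma}(s)=\sum_y(v_y)_{i\sigma}f_y^\dagger$. With $\psi_s=M_s\psi$ we obtain

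$$\langle\psi,H\psi\rangle=\sum_s\langle\psi_s,H(s)\psi_s\rangle,\qquad H(s)=\sum_{i,\sigma}B_{i\sigma}(s)^\dagger B_{i\sigma}(s).\tag{4}$$

This resembles double exchange and the coherent-state representation of quantum spins [10].

The operator $H(s)$ is quadratic. It equals $\sum_kg_k\beta_k\beta_k^\dagger$, where the $\beta_k$ are orthonormal fermion modes and the $g_k$ are the nonzero eigenvalues of

$$\Gamma(s)=\sum_yv_yv_y^\dagger\ \le\ g:=2\max_q\|u(q)\|^2 .$$

The state $\Phi_s=M_s\Phi_0$ is a Slater determinant. If there are $n$ $d$-sites,

$$\|\Phi_s\|^2=2^{-n}\det\Gamma(s),\qquad\|e_x\Phi_s\|^2=2^{-n}\det\big(\Gamma(s)-v_xv_x^\dagger\big).\tag{5}$$

If a factor $B_{i\sigma}$ is omitted from $\Phi_0$, the same formulas hold with the corresponding row and column deleted.

### B. Choice of the axes

With a common axis, $\Gamma(s)$ can be singular when many labels agree. Generic axes avoid this for all labelings at once. The argument is a linear-algebra form of the idea behind matroid union [11].

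**Lemma 2.** *If (2) holds, there is $c>0$ such that on every large torus the bases can be chosen with*

$$\Gamma(s)-v_xv_x^\dagger\ \ge\ c\,O\otimes1\qquad\text{for all }s\text{ and all }d\text{-sites }x.\tag{6}$$

*Proof.* We use twice that a nonzero real-analytic function on a connected manifold vanishes only on a null set.

First work on the infinite lattice, with $v_x=\sqrt2\,u_x\otimes\zeta_x$ and independent, uniformly distributed unit spinors $\zeta_x$. Almost surely, every finite family of vectors $v_y$ has the largest rank that any choice of spinors can give it. Fix such a choice. Let $X$ consist of the $d$-sites for which $v_x$ is not a finite linear combination of the other $v_y$. Maximal ranks are translation invariant, so $X$ is a union of site types.

For a $d$-site $x\notin X$, take a minimal finite set $J_x$ of other orbitals whose span contains $v_x$. Choose these sets covariantly under translations. By minimality, the vectors of $J_x$ are independent, and $J_x$ contains no site of $X$. The family $J_x\cup\{x\}$ has rank at most $|J_x|$ for every choice of spinors. Since $\zeta_x$ is arbitrary,

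$$u_x\otimes\mathbb C^2\subset\operatorname{span}\{v_y:y\in J_x\}\quad\text{whenever these }v_y\text{ are independent.}\tag{7}$$

We claim that $X$ is empty. By (7), the $v_y$ with $y\notin X$ span $W\otimes\mathbb C^2$, where $W$ is the span of the $u_x$ with $x\notin X$. The $v_x$ with $x\in X$ are independent modulo this space.

Choose $\rho(X)$ columns of $u(q)$ outside $X$ that are independent on an open set of $q$. By Fourier transformation, all their translates are independent. Now count independent vectors supported in a cube of side $\ell$. With $|X|$ the number of types in $X$, this gives

$$\big(|X|+2\rho(X)\big)\ell^D\le2m\ell^D+\text{const}\cdot\ell^{D-1}.$$

For $\ell\to\infty$ this contradicts (2) unless $X$ is empty.

Return to a torus so large that the sites of each $J_x\cup\{x\}$ remain distinct. Color the $d$-sites so that those in any one $J_x$ have different colors. A greedy coloring needs a number of colors independent of $T$. Use one basis for each color.

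Up to translation, there are finitely many colored and labeled sets $J_x$. For each, the Gram determinant of its vectors is a nonzero real-analytic function of the bases. Fix bases for which none of these determinants vanishes. Then (7) gives

$$u_xu_x^\dagger\otimes1\le C\sum_{y\in J_x}v_yv_y^\dagger$$

with $C$ independent of $T$, $x$ and $s$.

Each orbital lies in a bounded number of sets $J_x$. Summing over $x$ and adding the $p$-sites therefore gives $O\otimes1\le C'\Gamma(s)$. The same inequality gives $v_xv_x^\dagger\le2C\big(\Gamma(s)-v_xv_x^\dagger\big)$. Thus (6) holds with $1/c=C'(1+2C)$. ∎

## V. Correlations of the labels

In this section assume (2) and $\delta_\infty>0$, and use the bases of Lemma 2. Put $\gamma=c\delta_\infty$ and $\eta=\gamma/g$. In the ground state, the labels have the probability distribution $\mu(s)\propto\det\Gamma(s)$.

Since $\Gamma-v_xv_x^\dagger\ge\gamma\ge\eta\Gamma$, the probability that $x$ is empty in $\Phi_s$ satisfies

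$$h_x(s)=1-v_x^\dagger\Gamma(s)^{-1}v_x\ge\eta .\tag{8}$$

By (5), $\mu(s)h_x(s)$ does not depend on $s_x$. Reversing one label therefore changes $\mu$ by a factor between $\eta$ and $1/\eta$.

### A. Exponential decay

Two published facts are needed; see Secs. 3 and 4 of Marcus, Spielman and Srivastava [12].

1. If $w_1,\dots,w_k$ are independent random complex vectors, each with finitely many values, then $\mathbb E\det(z-\sum_jw_jw_j^\dagger)$ has only real zeros.
2. Suppose all convex combinations of two monic polynomials of equal degree have only real zeros. Then their increasingly ordered zeros satisfy $\max(z_j^+,z_j^-)\le\min(z_{j+1}^+,z_{j+1}^-)$.

The strategy of deducing spatial decay from the location of zeros is known from classical lattice gases [13].

**Lemma 3.** *Let $\tau$ and $\tau'$ prescribe the labels on a set containing $y$ but not $x$, and let them differ only at $y$. Then*

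$$\big|\mu(s_x=+\mid\tau)-\mu(s_x=+\mid\tau')\big|\le\eta^{-1}(1-\eta)^{|x-y|/R}.\tag{9}$$

*Proof.* Let $p_\pm(z)$ be the uniform average of $\det(z-\Gamma(s))$ over all $s$ that agree with $\tau$ and have $s_x=\pm$. A convex combination of $p_+$ and $p_-$ corresponds to a biased choice of $s_x$, so both facts apply. The zeros $z_j^\pm$ lie in $[\gamma,g]$, because every determinant is positive for real $z$ outside this interval.

The conditional probability equals $(1+e^{-L})^{-1}$, where

$$L=\ln\frac{p_+(0)}{p_-(0)}=-\sum_{k\ge1}\frac{\theta_k}k,\qquad\theta_k=\sum_j\Big[(1-z_j^+/g)^k-(1-z_j^-/g)^k\Big].$$

By fact 2, each term of either sum, except the first, is bounded by the preceding term of the other sum. Hence $|\theta_k|\le(1-\eta)^k$.

We next show that $\theta_k$ is the same for $\tau$ and $\tau'$ if $k\le|x-y|/R$. Let $A_w$ be the contribution of site $w$ to $\Gamma$. Consider the formal power series

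$$\ln\mathbb E\det\Big(1-\sum_wt_wA_w\Big),$$

with the same averages as above. The coefficient of a monomial depends only on the labels prescribed at its own sites, as one sees by setting the other $t_w$ to zero. If those sites split into two groups with no common cell, the determinant and its average factorize, and the coefficient vanishes. A monomial containing both $t_x$ and $t_y$ must therefore have degree greater than $|x-y|/R$.

When all $t_w$ equal $t$, the coefficient of $t^k$ is $-k^{-1}\sum_j(z_j^\pm)^k$. Thus $\sum_j[(z_j^+)^k-(z_j^-)^k]$ does not depend on the label at $y$ for $k\le|x-y|/R$. By the binomial formula, neither does $\theta_k$.

The remaining terms change $L$ by at most $2\eta^{-1}(1-\eta)^{|x-y|/R}$. The function $(1+e^{-L})^{-1}$ has slope at most $1/4$, which proves (9). ∎

### B. A variance inequality

For a set $Q$ of sites, let $\Pi_Q$ be the conditional expectation under $\mu$, given the labels outside $Q$. For a function $F(s)$, put

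$$\mathcal E_Q(F)=\sum_s\mu\,|F-\Pi_QF|^2=\min_A\sum_s\mu\,|F-A|^2 ,\tag{10}$$

where $A$ runs over functions independent of the labels in $Q$. Write $\mathcal E_x$ for a single site.

**Lemma 4.** *On large tori, $\operatorname{Var}_\mu F\le C_0\sum_x\mathcal E_x(F)$, with $C_0$ independent of $T$.*

*Proof.* We follow the usual block argument [14]. It is written out because $\mu$ has interactions of unbounded range.

Let $Q$ run over the $|T|$ translates of a cube of side $\ell$. Let $\operatorname{Lip}F$ be the largest change of $F$ under reversal of one label. Take $s,s'$ differing only at $y$. For the $\ell^D$ cubes containing $y$, we have $\Pi_QF(s)=\Pi_QF(s')$.

For any other cube, couple the two conditional distributions by drawing the labels one at a time, each with the largest possible probability of agreement. Begin with the sites farther than $r$ from $y$. Lemma 3 applies until the first disagreement. The probability of any disagreement among these far sites is therefore at most

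$$\varepsilon_r=\nu\eta^{-1}\sum_{z\in\mathbb Z^D,\ |z|>r}(1-\eta)^{|z|/R}.$$

Let $w_Q$ be the expected number of disagreements in $Q$. Counting near and far sites separately,

$$\sum_{Q\not\ni y}w_Q\le\big[(\ell+2r)^D-\ell^D\big]\nu(2r+1)^D+\nu\ell^{2D}\varepsilon_r .$$

The last term uses that each far site lies in $\ell^D$ cubes, and that a first disagreement there causes at most $\nu\ell^D$ disagreements. Take $\ell=r^{D+2}$, and fix $r$ so large that the right side is at most $\ell^D/2$.

Since $|\Pi_QF(s)-\Pi_QF(s')|\le(1+w_Q)\operatorname{Lip}F$, we get

$$\operatorname{Lip}\Big(\sum_Q\Pi_QF\Big)\le\big(|T|-\ell^D/2\big)\operatorname{Lip}F .$$

The operator $\sum_Q\Pi_Q$ is self-adjoint with respect to $\mu$. Its nonconstant eigenfunctions thus have eigenvalues at most $|T|-\ell^D/2$. This means $\sum_Q\mathcal E_Q(F)\ge\frac12\ell^D\operatorname{Var}_\mu F$.

Finally, fix the labels outside $Q$. The conditional probabilities of any two labelings of $Q$ differ by at most a factor $\eta^{-\nu\ell^D}$. For the uniform distribution, the lemma holds with constant one, by expansion of $F$ in products of labels. The minimum in (10) then gives

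$$\mathcal E_Q\le\eta^{-\nu\ell^D}\sum_{x\in Q}\mathcal E_x .$$

Summing over $Q$ proves the lemma with $C_0=2\eta^{-\nu\ell^D}$. ∎

## VI. Excited states

Assume (2), and let the torus be large with $\delta>0$. By (5) and (6), $\Phi_0\ne0$ and $e_x\Phi_0\ne0$.

### A. Holes

All $2N$ eigenvalues of $\Gamma(s)$ are at least $c\delta$. At most $N_e$ of the modes $\beta_k$ can be occupied. Equations (3) and (4) give

$$H\ge c\delta\,(2N-N_e).\tag{11}$$

### B. Upper bounds

We use the one-hole trial states of Ref. [7]. Make a unitary change of the cell index so that $O_{11}=\delta$. This leaves $H$ unchanged and multiplies $\Phi_0$ by a phase. Let $\varphi_\sigma$ be $\Phi_0$ with the factor $B_{1\sigma}$ omitted. Then $\langle\varphi_\sigma,H\varphi_\sigma\rangle=\|\Phi_0\|^2$.

The determinant of a positive matrix is at most a diagonal entry times the complementary minor. The entries $\Gamma_{1\uparrow,1\uparrow}$ and $\Gamma_{1\downarrow,1\downarrow}$ add up to $2\delta$, so their reciprocals add up to at least $2/\delta$. Equation (5) yields

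$$\|\varphi_\uparrow\|^2+\|\varphi_\downarrow\|^2\ge\frac2\delta\|\Phi_0\|^2 .$$

Hence $\lambda\le\delta$.

The state $a^\dagger_{x,-\sigma}\varphi_\sigma$ has $2N$ electrons and $S^z=\pm1$. Its squared norm is $\|e_x\varphi_\sigma\|^2$, and its unnormalized energy is $\|e_x\Phi_0\|^2$. The same argument applies to $\Gamma-v_xv_x^\dagger$, whose two diagonal entries add up to at most $2\delta$. Altogether,

$$\lambda\le\delta,\qquad\Delta\le\delta .\tag{12}$$

### C. The gap at fixed particle number

Now let $\delta_\infty>0$. Normalize $\Phi_0$, so that $\|\Phi_s\|^2=\mu(s)$. For a state $\psi\perp\Phi_0$ with $2N$ electrons, write

$$\psi_s=F(s)\Phi_s+\chi_s,\qquad\chi_s\perp\Phi_s .$$

The only $2N$-electron state with all modes $\beta_k$ filled is $\Phi_s$. Also, $\sum_s\mu F=\langle\Phi_0,\psi\rangle=0$. Therefore

$$\langle\psi,H\psi\rangle\ge\gamma\sum_s\|\chi_s\|^2,\qquad\|\psi\|^2=\operatorname{Var}_\mu F+\sum_s\|\chi_s\|^2 .\tag{13}$$

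It remains to bound the variance by the $\chi_s$. The label of an empty site is immaterial: $e_xM_s$ does not depend on $s_x$. Consequently neither does

$$F_x(s):=\frac{\langle e_x\Phi_s,e_x\psi_s\rangle}{\|e_x\Phi_s\|^2}=F(s)+\frac{\langle(e_x-h_x)\hat\Phi_s,\chi_s\rangle}{h_x\sqrt{\mu(s)}} ,\tag{14}$$

where $\hat\Phi_s=\Phi_s/\|\Phi_s\|$.

By Wick's theorem, the Gram matrix of the vectors $(e_x-h_x)\hat\Phi_s$ is $h_x\delta_{xy}-|\Lambda_{xy}|^2$, with $\Lambda_{xy}=\langle f_xf_y^\dagger\rangle$. The matrix $(|\Lambda_{xy}|^2)$ is positive semidefinite by Schur's product theorem. The vectors $(e_x-h_x)\hat\Phi_s/\sqrt{h_x}$ thus have Gram matrix at most one, so that

$$\sum_xh_x^{-1}\big|\langle(e_x-h_x)\hat\Phi_s,\chi_s\rangle\big|^2\le\|\chi_s\|^2 .$$

Use $F_x$ as the trial function in (10). With (8) and (14), this gives $\sum_x\mathcal E_x(F)\le\eta^{-1}\sum_s\|\chi_s\|^2$. Lemma 4 and (13) now imply

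$$\Delta\ge\frac\gamma{1+C_0/\eta}.\tag{15}$$

## VII. Symmetries and explicit bounds for the chain

The constant in (15) is very small. For the chain of tetrahedra with $N\ge3$, a direct argument gives much better values.

### A. An anticommutator estimate

The next lemma is a fermionic analogue of the Bochner–Bakry–Émery argument [15].

**Lemma 5.** *Let $B_1,\dots,B_k$ satisfy $\{B_a,B_{a'}\}=0$ and raise $N_e$ by one, on a finite-dimensional space where $N_e\ge n_0$. Suppose the operator matrix $G_{aa'}=\{B_a,B_{a'}^\dagger\}$ satisfies $G\ge\kappa>0$. Then $H'=\sum_aB_a^\dagger B_a$ has no eigenvalue in $(0,\kappa)$, and $H'\ge\kappa(n_0+k-N_e)$.*

*Proof.* Call a family of states $\Theta=(\Theta_a)$ *closed* if $B_a\Theta_{a'}+B_{a'}\Theta_a=0$ for all $a,a'$. For such a family,

$$\kappa\|\Theta\|^2\le\langle\Theta,G\Theta\rangle=\Big\|\sum_aB_a^\dagger\Theta_a\Big\|^2-\sum_a\langle\Theta_a,H'\Theta_a\rangle .\tag{16}$$

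Every family $(B_a\psi)$ is closed. Take $\psi$ to be an $N_e$-electron eigenstate with energy $E>0$. Then (16) gives

$$E\ge\kappa+E_{\min}(N_e+1),\tag{17}$$

where $E_{\min}$ is the lowest energy at a given electron number. This proves the first claim.

A closed family orthogonal to all families $(B_a\varphi)$ satisfies $\sum_aB_a^\dagger\Theta_a=0$, and so vanishes by (16). Hence every closed family has the form $(B_a\varphi)$.

If $\psi\neq0$ has zero energy, then $(\psi,0,\dots,0)$ is closed. We obtain a nonzero $\varphi$ with one electron fewer that is annihilated by $B_2,\dots,B_k$. These operators again satisfy the hypothesis. Repeating the step shows that zero energy requires $N_e\ge n_0+k$. Iteration of (17) proves the second claim. ∎

### B. Site interchange

Interchanging the two unshared sites of a cell commutes with every $B_{i\sigma}$. As in Ref. [6], we fix the parity of each pair. The ground state $\Phi_0$ is even in all pairs.

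The form $\langle\Theta,G\Theta\rangle$ is a sum of contributions from the backbone sites and the pairs. For a pair, write $b_\sigma^\dagger$ for the sum of its two operators $a^\dagger_\sigma$.

*Backbone sites.* For a site $x$ in cells $i$ and $i+1$, put $\Xi_\sigma=\Theta_{i\sigma}+\Theta_{i+1,\sigma}$. Since $a_{x\sigma'}a^\dagger_{x\sigma}=\delta_{\sigma\sigma'}e_x$, the contribution is

$$\Big\|\sum_\sigma a_{x\sigma}\Xi_\sigma\Big\|^2+\sum_\sigma\|e_x\Xi_\sigma\|^2\ge0 .$$

*Even pairs.* An orthonormal basis consists of $|0\rangle$, the states $|\sigma\rangle=b_\sigma^\dagger|0\rangle/\sqrt2$, and the singlet $b_\uparrow^\dagger|{\downarrow}\rangle=-b_\downarrow^\dagger|{\uparrow}\rangle$. The matrix $\{b_\sigma^\dagger,b_{\sigma'}\}$ equals 2 on the empty pair and 1 on the singlet. On $\Theta_\sigma=\sum_{\sigma'}Y_{\sigma\sigma'}|\sigma'\rangle$ its form is

$$2|\operatorname{tr}Y|^2+|Y_{\uparrow\downarrow}|^2+|Y_{\downarrow\uparrow}|^2-2\operatorname{Re}\big(\bar Y_{\uparrow\uparrow}Y_{\downarrow\downarrow}\big)=\operatorname{tr}Y^\dagger Y+|\operatorname{tr}Y|^2 .$$

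An even pair in cell $i$ therefore contributes at least $\|\Theta_i\|^2$. By Lemma 5, every nonzero eigenvalue of $H$ in the all-even sector is at least 1.

*Odd pairs.* The states are a one-electron doublet and a two-electron triplet. Let $|o_{\mathbf n}\rangle$ and $|t_{\mathbf n}\rangle$ be their members of maximal spin along $\mathbf n$, with $b_{\mathbf n}^\dagger|o_{\mathbf n}\rangle=\sqrt2|t_{\mathbf n}\rangle$. For the six directions $\mathbf n=\pm\hat x,\pm\hat y,\pm\hat z$, put

$$M_{\mathbf n}=3^{-1/2}|o_{\mathbf n}\rangle\langle o_{\mathbf n}|+2^{-1/2}|t_{\mathbf n}\rangle\langle t_{\mathbf n}| .$$

The six doublet projectors sum to 3 and the six triplet projectors to 2. Hence

$$\sum_{\mathbf n}M_{\mathbf n}^2=1,\qquad M_{\mathbf n}b_{\mathbf n}^\dagger=\sqrt3\,f^\dagger M_{\mathbf n},\qquad M_{\mathbf n}b_{-\mathbf n}^\dagger=0 ,$$

where $f^\dagger=|t_{\mathbf n}\rangle\langle o_{\mathbf n}|$ is a canonical fermion operator on the range of $M_{\mathbf n}$. As in (4), it suffices to bound the transformed Hamiltonian for each choice of directions.

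Suppose there are $K$ odd pairs, so that $N_e\ge K$. In each odd cell, drop the term of $H$ with spin $-\mathbf n$. This can only lower the energy. The remaining $2N-K$ operators have $G\ge1$, and Lemma 5 gives

$$H\ge2N-N_e\qquad\text{in every sector.}\tag{18}$$

### C. The cost of an odd pair

Let $K\ge1$. Select one odd cell, numbered 0, and keep both of its operators. There are now $2N-K+1$ operators. Take the direction $\mathbf n$ of this cell as the spin axis $\uparrow$.

Apply the labeling (3) only to its two backbone sites $x$ and $y$, with

$$\zeta_x^\pm=(1,\pm1)/\sqrt2,\qquad\zeta_y^\pm=(1,\pm i)/\sqrt2 .$$

Site $x$ then contributes $2\|\xi_x+\xi_x'\|^2$. Here $\xi_x=\sum_\sigma\bar\zeta^{s_x}_{x\sigma}\Theta_{0\sigma}$, and $\xi'_x$ is the same expression for the neighboring cell $j$, so that $\|\xi_x'\|\le\|\Theta_j\|$. The same holds for $y$, with the other neighbor.

The pairs of all cells $j\ne0$ contribute at least $\|\Theta_j\|^2$. Using $2\|\xi+\xi'\|^2+\frac35\|\xi'\|^2\ge\frac6{13}\|\xi\|^2$, we find

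$$\langle\Theta,(G-\tfrac25)\Theta\rangle\ge3\|\Theta_{0\uparrow}\|^2-\tfrac25\|\Theta_0\|^2+\tfrac6{13}\big(\|\xi_x\|^2+\|\xi_y\|^2\big).$$

The right side is a $2\times2$ form with diagonal entries $199/65$ and $4/65$. For all four labelings, its off-diagonal entry has squared modulus $18/169$. Its determinant is $346/4225>0$. Thus $G\ge2/5$, and Lemma 5 gives

$$H\ge\tfrac25\,(2N+1-N_e)\qquad\text{if }K\ge1.\tag{19}$$

## VIII. Results and Discussion

Lemma 1 and Eqs. (11), (12) and (15) establish the general result.

**Theorem 1.** *Consider any periodic model (1), in any dimension.*

*(a) If (2) fails, then on every torus $\Phi_0$ vanishes or is degenerate.*

*(b) If (2) holds, there is $c>0$ such that on every large torus with $\delta>0$ we have $\Phi_0\ne0$ and*

$$H\ge c\delta(2N-N_e),\qquad c\delta\le\lambda\le\delta,\qquad\Delta\le\delta .$$

*(c) If (2) holds and $\delta_\infty>0$, then $\Delta$ is bounded below by a positive constant on all large tori.*

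*Thus $\Phi_0$ is a non-degenerate, uniformly gapped ground state at $N_e=2N$ on all large tori if and only if (2) holds and $u(q)$ has rank $m$ for every $q$.*

For the chain, $\Phi_0$ is non-degenerate at every length [3]. Section VII therefore gives the following.

**Theorem 2.** *For the chain of $N\ge3$ tetrahedra,*

$$\Delta\ge\tfrac25,\qquad H\ge2N-N_e,\qquad\text{and in particular}\quad\lambda\ge1 .$$

*In the site-interchange sector of the ground state, every nonzero eigenvalue of $H$ is at least 1.*

Theorem 2 settles the question left open in Ref. [6]: the lowest excitations without symmetry restriction do not approach zero energy. The backbone spin and charge spectral densities studied there vanish exactly for $0<\omega<1$. For the Hamiltonian of that paper, $\Phi_0$ is the unique ground state among all particle numbers whenever the chemical potential lies strictly between 1 and 2.

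The bound $\lambda\ge1$ is fairly close to the true value. Ref. [7] reports $\lambda=1.2095$ for eight cells and an upper bound of about $1.361$ for the infinite chain.

The criterion of Theorem 1 is especially simple when $m=1$ and every site belongs to some cell. Condition (2) then says that the unit cell contains a $p$-site or at least three $d$-sites. The rank condition holds automatically if the cell has an unshared site. All models with these two properties are gapped, whatever the size of their amplitudes. They include:

- Models A and B of Ref. [5], the second of which contains the chain of Ref. [4].
- The periodic Anderson models with a $d$-site on each vertex and a $p$-site on each bond of $\mathbb Z^D$, where a cell is a vertex with its adjacent bonds.
- The Hubbard models with $d$-sites on both vertices and bonds, for $D\ge2$.

The original model of Ref. [1] has $d$-sites on the bonds only, and lies on the other side of the criterion. For $D\ge3$ it satisfies (2), but on a cubic torus of odd side $L$ one has $\delta=2D[1-\cos(\pi/L)]$. Its gap $\Delta$ therefore closes. Its one-hole energy is of exact order $L^{-2}$, so the upper bound of Ref. [7] has the correct order.

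The constants obtained here are not claimed to be optimal. The method determines whether the gaps stay open, but it does not give the dispersion or the line shapes of the excitations above them.
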